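\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\lam}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\ti}{\widetilde}

\begin{document}
\title[A Short Proof of Bubbling for the Nonlinear Heat Flow]{A Short Proof of Continuous-in-time Bubbling for the Energy-Critical Heat Flow}
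\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aryan's theorem that an $\dot H^1$-bounded solution of the energy-critical heat equation splits, along a subsequence of any sequence of times approaching the maximal time, into a weak limit, finitely many bubbles, and an error tending to zero in $\dot H^1$. The proof is the same in all dimensions $d\geq3$. It rests on one estimate: at every time, the $L^2$ norm of $\partial_tu$ weighted by the regularity scale is bounded by the recent dissipation. The localized bubbling theorem and soliton resolution for nonnegative data follow.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem Setting}
Let $d\geq3$, $p:=\frac{d+2}{d-2}$ and $f(u):=|u|^{p-1}u$. This paper concerns the behavior, near the maximal time of existence $T_+\in(0,\infty]$, of solutions of
\begin{equation}\label{NLH}
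\partial_tu=\Delta u+f(u),\qquad u(0)=u_0\in\dot H^1(\R^d).
\end{equation}
The flow decreases the energy
\[
E(u):=\int_{\R^d}\bfe(u)\ud x,\qquad \bfe(u):=\frac12|\nabla u|^2-\frac1{p+1}|u|^{p+1}.
\]
Both $E$ and the $\dot H^1$ norm are unchanged by the maps
\[
W\mapsto W[a,\lam]:=\lam^{-\frac{d-2}2}W\Big(\frac{\cdot-a}{\lam}\Big),\qquad a\in\R^d,\ \lam>0,
\]
which are symmetries of \eqref{NLH} when time is rescaled by $\lam^2$. A \emph{bubble} is a nonzero solution $W\in\dot H^1$ of $\Delta W+f(W)=0$. Throughout the paper, $u$ is a maximal solution of \eqref{NLH} with
\begin{equation}\label{bounded}
\sup_{0\leq t<T_+}\|\nabla u(t)\|_{L^2}<\infty,
\end{equation}
and $\ell(t)$ is the self-similar length:
\[
\ell(t):=\sqrt{T_+-t}\quad\text{if }T_+<\infty,\qquad \ell(t):=\sqrt t\quad\text{if }T_+=\infty.
\]

\subsection{Statement of the Main Results}
The three results below are due to Aryan \cite[Theorem~1.1, Corollary~1.3, Theorem~1.10]{Ary25}. Our contribution is their proof.

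\begin{thm}[Bubbling along any sequence]\label{thm:main1}
Assume \eqref{bounded}. There are $u^*\in\dot H^1$ and a finite nonempty set $\calS\subset\R^d$ with the following property. Every sequence $t_n\to T_+$ has a subsequence along which
\begin{equation}\label{decomp}
u(t_n)=u^*+\sum_{j=1}^JW^j[a_n^j,\lam_n^j]+o_{\dot H^1}(1).
\end{equation}
Here $J\geq0$, the $W^j$ are bubbles, the parameters satisfy
\begin{equation}\label{orth}
\frac{\lam_n^j}{\lam_n^k}+\frac{\lam_n^k}{\lam_n^j}+\frac{|a_n^j-a_n^k|}{\lam_n^j}\to\infty\qquad\text{for }j\neq k,
\end{equation}
and there are $x_1,\dots,x_J\in\calS$ such that
\begin{equation}\label{local}
|a_n^j-x_j|+\lam_n^j=o(\ell(t_n))\qquad\text{for }1\leq j\leq J.
\end{equation}
Moreover:

$\mathrm{(i)}$ If $T_+<\infty$, then each point of $\calS$ occurs among $x_1,\dots,x_J$.

$\mathrm{(ii)}$ If $T_+=\infty$, then $u^*=0$ and $\calS=\{0\}$.
\end{thm}

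In case (i), grouping the bubbles by the value of $x_j$ gives the double sum of \cite{Ary25}, with $K=\#\calS\geq1$ points independent of the sequence and $J_i\geq1$ bubbles at the $i$-th point.

\begin{cor}[Nonnegative data]\label{cor:src}
If in addition $u_0\geq0$, then the parameters can be chosen so that every $W^j$ equals
\[
\ti W(x):=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}2},
\]
and $J$ does not depend on the sequence. When $T_+<\infty$, neither does the number of bubbles at each point of $\calS$.
\end{cor}

The last result needs some notation. Put
\[
\bfn(g):=|\nabla g|^2+|g|^{p+1},\qquad N(g;A):=\int_A\bfn(g)\ud x.
\]
Let $S$ be the best constant in $\|g\|_{L^{p+1}}\leq S\|\nabla g\|_{L^2}$, let $\bar E_*:=S^{-d}$, and fix any $\gamma_0\in(0,\bar E_*/2)$.

\begin{defn}[Scale and center]
Call a ball \emph{full} for a bubble $W$ if the integral of $|\nabla W|^2$ over its complement is at most $\gamma_0$. The scale $\lam(W)$ is the infimum of the radii of full balls. The center $a(W)$ is a point, chosen once for each $W$, such that $B(a(W),\lam(W))$ is full.
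\end{defn}

\begin{defn}[Localized distance to multi-bubbles]\label{def:delta}
A \emph{configuration} for the ball $B(y,\rho)$ consists of bubbles $W_1,\dots,W_K$, $K\geq0$, with centers $a_j$ and scales $\lam_j$, and positive radii $\xi,\nu,\xi_j,\nu_j$ such that
\[
\xi\leq\rho\leq\nu,\qquad B(a_j,\nu_j)\subset B(y,\xi),\qquad \xi_j<\lam_j.
\]
With $I_j:=\{k\neq j:B(a_k,\xi_j)\subset B(a_j,\nu_j)\}$, set for $g\in\dot H^1$
\begin{align*}
\bfd:={}&N\Big(g-\sum_jW_j;B(y,\rho)\Big)+N\big(g;B(y,\nu)\setminus B(y,\xi)\big)+\frac\xi\rho+\frac\rho\nu\\
&+\sum_{j\neq k}\Big(\frac{\lam_j}{\lam_k}+\frac{\lam_k}{\lam_j}+\frac{|a_j-a_k|}{\lam_j}\Big)^{-\frac{d-2}2}
+\sum_j\Big(\frac{\lam_j}{\dist(a_j,\partial B(y,\xi))}+\frac{\lam_j}{\nu_j}\Big)\\
&+\sum_j\Big(\frac{\xi_j}{\lam_j}+\sum_{k\in I_j}\frac{\xi_j}{\dist(a_k,\partial B(a_j,\nu_j))}\Big).
\end{align*}
We write $\bde_{\gamma_0}(g;B(y,\rho))$ for the infimum of $\bfd$ over all configurations.
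\end{defn}

\begin{thm}[Continuous-in-time bubbling]\label{thm:main}
Assume \eqref{bounded}.

$\mathrm{(a)}$ For every $y\in\R^d$, $\bde_{\gamma_0}(u(t);B(y,\ell(t)))\to0$ as $t\to T_+$.

$\mathrm{(b)}$ Let $t_n\to T_+$, $y_n\in\R^d$ and $\rho_n>0$, with $\rho_n\to0$ if $T_+<\infty$. Suppose that
\begin{equation}\label{neck}
N\big(u(t_n);B(y_n,\beta_n\rho_n)\setminus B(y_n,\alpha_n\rho_n)\big)\to0
\end{equation}
for some positive sequences $\alpha_n\to0$ and $\beta_n\to\infty$. Then $\bde_{\gamma_0}(u(t_n);B(y_n,\rho_n))\to0$.
\end{thm}

\begin{rem}
In \cite{Ary25}, part (b) is stated for one value of $\gamma_0$ and for balls with $B(y_n,R_n\rho_n)\subset B(y,\ell(t_n))$, where $R_n\to\infty$ and $\beta_n/R_n\to0$. When $T_+<\infty$ this forces $\rho_n\to0$, so Theorem~\ref{thm:main} contains that statement.
\end{rem}

\subsection{Background and Motivation}
Struwe's compactness theorem \cite{Str84} decomposes Palais--Smale sequences of $E$ into bubbles, and finite dissipation lets one apply it along suitably chosen times. Arbitrary times are harder. For global solutions, Ishiwata \cite{Ish18} applied G\'erard's profile decomposition \cite{Ger98} along any sequence and showed that the profiles are stationary, with a remainder small in $L^{p+1}$. (Kim and Merle \cite{KM26} also point to a 2025 preprint of Ishiwata, which we have not seen.) The radial case was settled in \cite{Ary24}. The formulation of Theorem~\ref{thm:main} originates in the work of Jendrej, Lawrie and Schlag \cite{JLS25} on the harmonic map heat flow. Miura, Takahashi and Zhou \cite{MTZ26} have since shown that \eqref{bounded} forces $T_+=\infty$ when $d\geq6$; we do not use this.

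The closest work is \cite{Ary25}, which contains the only proof of the full statements known to us. The main difficulty there is to show that the remainder is small in $\dot H^1$, and two different arguments are used. For $d\geq5$, a negative norm of $\partial_tu(t)$ is bounded by the future dissipation, by means of the equation for $\partial_tu$ and the embedding $\dot H^2\subset L^{2d/(d-4)}$. For $d=3,4$, a {\L}ojasiewicz--Simon inequality shows that the bubble energies form a countable set, and a comparison is made with specially chosen times. Before either argument, the solution is confined to the self-similar region by a series of propagation and non-concentration lemmas, each pair of which needs its own profile decomposition or energy expansion.

We keep from \cite{Ish18,Ary25} the use of the profile decomposition, and from \cite{Ary25} the idea of bounding $\partial_tu(t)$ in a negative norm by the dissipation. We prove such a bound in a different way, which works in all dimensions and needs no prior localization. The bubbles are then located afterwards, when the energy density is already known to split into point masses of positive weight. This removes the case distinction in $d$, the {\L}ojasiewicz--Simon inequality, the special times, and all the propagation and non-concentration lemmas.

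The tools are not new. Lemma~\ref{lem:eps} is a form of the $\veps$-regularity theorem based on the Giga--Kohn energy \cite{GK87}. It goes back to \cite{Str88,CDZ07}, and its proof follows the usual pattern (compare \cite{WW21} and \cite[Section~2.2]{MTZ26}), with the point selection of \cite{PQS07}. Measuring the set where a regularity scale is small is an idea of Cheeger and Naber \cite{CN13}. Weighted energy estimates for $\partial_tu$ with moving cutoffs, together with Hardy inequalities, appear in \cite{MTZ26}, with power weights in a neck and for a different purpose. What we have not found elsewhere is the choice of the regularity scale itself as the weight, and the resulting Proposition~\ref{prop:key}.

\subsection{Proof Sketch}
Fix a time $t$ and a radius $R$. Let $r(x)\leq R$ be the largest radius such that $|u|^{p-1}\leq r^{-2}$ on the backward parabolic cylinder of radius $r$ at $(t,x)$. The function $v=\partial_tu$ solves a heat equation with potential $p|u|^{p-1}$. A weight of size $r$ cancels this potential, and one integration by parts gives
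\[
\int r^2v(t)^2\ud x\lesssim\int_{t-R^2}^t\|v\|_{L^2}^2\ud s.
\]
By $\veps$-regularity, $|\{r<\sigma\}|\lesssim\sigma^d$, so $1/r$ obeys the same Hardy inequality as $1/|x|$, up to a term of lower order. Together these show that $v(t)$ tends to zero against all test functions $\phi$ for which $\|\nabla\phi\|_{L^2}+\ell(t)^{-1}\|\phi\|_{L^2}$ stays bounded.

Up to a term converging in $\dot H^1$, the solution is itself such a test function. Testing against rescaled bump functions shows that the profiles are bubbles, and testing against the solution shows that the remainder vanishes in $\dot H^1$. The local energy inequality then gives \eqref{local}.

\subsection{Notation and Conventions}
Integrals with no domain are over $\R^d$. Balls $B(x,\sigma)$ are open, and $Q_\sigma(t,x):=[t-\sigma^2,t]\times\overline{B(x,\sigma)}$. We set
\[
v:=\partial_tu,\qquad M:=\sup_{0\leq t<T_+}N(u(t);\R^d),\qquad D(t):=\int_t^{T_+}\|v(s)\|_{L^2}^2\ud s,
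\]
and $E_\phi(g):=\int\bfe(g)\phi\ud x$. By \eqref{bounded} and Sobolev's inequality, $M<\infty$. Implicit constants depend only on $d$ and $M$ unless we say otherwise. Parameters satisfying \eqref{orth} are called \emph{orthogonal}. Orthogonality survives if each $\lam_n^j$ is multiplied by a positive constant and each $a_n^j$ is moved by $O(\lam_n^j)$.

\section{Preliminaries}

\subsection{Properties of Stationary Solutions}
Testing the equation of a bubble with the bubble itself and using Sobolev's inequality gives
\begin{equation}\label{bubble}
\|\nabla W\|_{L^2}^2=\|W\|_{L^{p+1}}^{p+1}\geq\bar E_*,\qquad E(W)=\frac1d\|\nabla W\|_{L^2}^2>0.
\end{equation}

\begin{lem}[Center and scale]\label{lem:center}
Every bubble $W$ has a center and satisfies $0<\lam(W)<\infty$. There is $C_W$ such that, for all $b\in\R^d$ and $\mu>0$,
\[
\lam(W[b,\mu])=\mu\lam(W),\qquad |a(W[b,\mu])-b|\leq C_W\mu.
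\]
\end{lem}

\begin{proof}
The integral of $|\nabla W|^2\in L^1$ over a full ball is at least $\bar E_*/2$. Hence very small balls are not full, large balls about the origin are full, and the full balls of radius at most $\lam(W)+1$ have centers in a bounded set. A limit of full balls with radii tending to $\lam(W)$ is full, by dominated convergence. Finally, $x\mapsto b+\mu x$ maps the full balls of $W$ onto those of $W[b,\mu]$.
\end{proof}

\subsection{Local Well-posedness and the Energy Inequality}
We take from the standard Cauchy theory \cite{Wei80,BC96,CIT21,QS19} the following facts. The maximal solution belongs to $C([0,T_+);\dot H^1)$. It is classical for $t>0$, bounded on $I\times\R^d$ for each compact $I\subset(0,T_+)$, and nonnegative if $u_0\geq0$. The lifespan is a lower semicontinuous function of $u_0\in\dot H^1$. Since the datum $u(t)$ has lifespan $T_+-t$, it follows that
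\begin{equation}\label{cont}
\text{if $T_+<\infty$, then $u(t)$ has no limit in $\dot H^1$ as $t\to T_+$.}
\end{equation}

On compact subintervals of $(0,T_+)$, $f(u)$ is bounded in $L^{(p+1)/p}\cap L^\infty\subset L^2$. So $v\in L^2_{\loc}((0,T_+);L^2)$ by maximal $L^2$ regularity for the heat equation. Differentiating \eqref{NLH} in the sense of distributions gives
\begin{equation}\label{veq}
\partial_tv=\Delta v+p|u|^{p-1}v.
\end{equation}
A second use of maximal regularity shows that, locally in time, $v\in H^1_tL^2_x\cap L^2_tH^2_x\subset C_tH^1_x$. This justifies the computations below.

\begin{lem}[Local energy inequality]\label{lem:energy}
We have $D(0)\leq M$, and so $D(t)\to0$ as $t\to T_+$. If $\phi:\R^d\to[0,1]$ is Lipschitz and $0<s<t<T_+$, then
\begin{equation}\label{lei}
|E_\phi(u(t))-E_\phi(u(s))|\leq D(s)+\|\nabla\phi\|_{L^\infty}\sqrt{M(t-s)D(s)}.
\end{equation}
\end{lem}

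\begin{proof}
Testing \eqref{NLH} with $v\phi$ gives
\[
\frac{\mathrm d}{\mathrm dt}E_\phi(u)=-\int v^2\phi\ud x-\int v\,\nabla u\cdot\nabla\phi\ud x.
\]
Take $\phi=1$ and use $|E(u)|\leq M/2$ for the first claim. The second follows by Cauchy--Schwarz.
\end{proof}

\begin{lem}[The weak limit]\label{lem:split}
There is $u^*\in\dot H^1$, equal to $0$ if $T_+=\infty$, and a splitting $u(t)=b(t)+w(t)$ such that, as $t\to T_+$,
\[
b(t)\to u^*\ \text{ in }\dot H^1,\qquad \|w(t)\|_{L^2}=o(\ell(t)).
\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz,
\begin{equation}\label{holder}
\|u(t)-u(s)\|_{L^2}\leq\sqrt{(t-s)D(s)}\qquad\text{for }0<s<t<T_+.
\end{equation}
If $T_+<\infty$, let $u^*$ be a weak $\dot H^1$ limit of $u(t)$ along some sequence $t\to T_+$. Then \eqref{holder} gives $\|u^*-u(s)\|_{L^2}\leq\ell(s)\sqrt{D(s)}$, and we take $b(t):=u^*$.

If $T_+=\infty$, then $\|u(t)-u(1)\|_{L^2}\leq\sqrt{sM}+\sqrt{tD(s)}$ for $1<s<t$. Letting $t\to\infty$ and then $s\to\infty$ shows that $\|u(t)-u(1)\|_{L^2}=o(\sqrt t)$. Let $b(t)$ be the projection of $u(1)$ onto the frequencies $|\zeta|\leq t^{-1/2}$. By Plancherel's theorem and dominated convergence,
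\[
\|\nabla b(t)\|_{L^2}^2+\frac1t\|u(1)-b(t)\|_{L^2}^2=\int\min\Big\{1,\frac1{t|\zeta|^2}\Big\}\,|\zeta|^2|\widehat{u(1)}(\zeta)|^2\ud\zeta
\]
has first term and second term both tending to zero.\footnote{The first term is the integral over $t|\zeta|^2\leq1$, a set shrinking to a point. The second is the integral over $t|\zeta|^2>1$, where the factor $1/(t|\zeta|^2)$ is at most $1$ and tends to zero pointwise.}
\end{proof}

\subsection{Concentration Properties of the Heat Flow}
We use the monotonicity formula of Giga and Kohn \cite[Proposition~2.1]{GK87}. For $s_*\in(0,T_+)$ and $y_*\in\R^d$, it states that
\begin{equation}\label{GK}
\Theta(\tau):=\int\Big(\bfe(u)+\frac{d-2}{8\tau}u^2\Big)(s_*-\tau,z)\,e^{-\frac{|z-y_*|^2}{4\tau}}\ud z
\end{equation}
is nondecreasing in $\tau\in(0,s_*)$. Indeed, if $\psi(\varsigma,y):=\tau^{\frac{d-2}4}u(s_*-\tau,y_*+\sqrt\tau y)$ and $\varsigma=-\log\tau$, then $\mathrm d\Theta/\mathrm d\varsigma=-\int|\partial_\varsigma\psi|^2e^{-|y|^2/4}\ud y$. The quantity $\Theta$ is invariant under the scaling of \eqref{NLH}.

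\begin{lem}[$\veps$-regularity]\label{lem:eps}
There is $\veps=\veps(d,M)>0$ with the following property. If $0<4\sigma^2<t<T_+$ and $|u|>\sigma^{-\frac{d-2}2}$ at some point of $Q_\sigma(t,x)$, then
\[
I:=\int\bfn(u)(t-4\sigma^2,z)\,e^{-\frac{|z-x|^2}{32\sigma^2}}\ud z\geq\veps.
\]
\end{lem}

\begin{proof}
Rescale and translate so that $\sigma=1$ and $(t,x)=(0,0)$. Then $u$ is bounded on $[-4,0]\times\R^d$.

\emph{Step 1: choice of a point.} Put $h:=|u|^{-\frac2{d-2}}$, and choose $P_0\in Q_1(0,0)$ with $h(P_0)<1$. As long as $Q_{h(P_k)}(P_k)$ contains a point where $h<h(P_k)/2$, call such a point $P_{k+1}$. Since $h(P_k)<2^{-k}$, all these cylinders lie in $[-3,0]\times\overline{B(0,3)}$. As $u$ is bounded, the process stops at some point $(s_*,y_*)$. Let $h_*<1$ be the value of $h$ there. The solution
\[
U(s,y):=h_*^{\frac{d-2}2}u(s_*+h_*^2s,\,y_*+h_*y)
\]
satisfies $|U(0,0)|=1$ and $|U|^{p-1}\leq4$ on $Q_1(0,0)$.

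\emph{Step 2: a lower bound for $\Theta$.} Both $U$ and $(\partial_s-\Delta)U$ are bounded on $Q_1(0,0)$ by constants depending only on $d$. By the interior H\"older estimate for the heat equation, there is $\tau_0(d)\leq1/32$ such that $|U(-\tau,y)|\geq1/2$ whenever $|y|^2\leq\tau\leq\tau_0$. For $\tau\leq\tau_0$ and $|y|\leq1$ we also have, at $(-\tau,y)$,
\[
\bfe(U)+\frac{d-2}{8\tau}U^2\geq\Big(\frac1{8\tau}-2\Big)U^2\geq\frac{U^2}{16\tau}.
\]
On $|y|>1$ we use $\bfe(U)\geq-\bfn(U)$. By scale invariance, the quantity \eqref{GK} centered at $(s_*,y_*)$ therefore satisfies
\[
\Theta(h_*^2\tau)\geq c_d\,\tau^{\frac d2-1}-Me^{-\frac1{4\tau}},\qquad c_d>0.
\]
Fix $\tau=\tau(d,M)\leq\tau_0$ for which the right side is positive, and call its value $\veps_1$.

\emph{Step 3: an upper bound for $\Theta$.} Let $\tau_*:=s_*+4\in[1,4]$. Monotonicity gives $\Theta(\tau_*)\geq\veps_1$. Since $|y_*|\leq3$, we have $e^{-|z-y_*|^2/(4\tau_*)}\lesssim e^{-|z|^2/32}$. Applying H\"older's inequality to the term $u^2$, we get
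\[
\veps_1\leq\Theta(\tau_*)\lesssim I+I^{\frac2{p+1}}.\qedhere
\]
\end{proof}

\subsection{Sequential Compactness}
The following is G\'erard's description of bounded sequences in $\dot H^1$. It involves no equation.

\begin{prop}[{\cite[Theorem~1.1]{Ger98}}]\label{prop:gerard}
Let $(w_n)$ be bounded in $\dot H^1$. Along a subsequence there are nonzero profiles $W^j\in\dot H^1$, whose number is $J_*\in\{0,1,\dots,\infty\}$, and orthogonal parameters $(a_n^j,\lam_n^j)$, such that the remainders $g_n^J:=w_n-\sum_{j\leq J}W^j[a_n^j,\lam_n^j]$ satisfy
\begin{gather}
\|\nabla w_n\|_{L^2}^2=\sum_{j\leq J}\|\nabla W^j\|_{L^2}^2+\|\nabla g_n^J\|_{L^2}^2+o(1)\quad\text{for each finite }J\leq J_*,\label{pyth}\\
\lim_{J\to J_*}\limsup_{n\to\infty}\|g_n^J\|_{L^{p+1}}=0.\label{small}
\end{gather}
Moreover, $(\lam_n^j)^{\frac{d-2}2}w_n(a_n^j+\lam_n^j\,\cdot)\rightharpoonup W^j$ in $\dot H^1$ for each $j$.
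\end{prop}

If $J_*$ is finite, \eqref{small} means that $g_n^{J_*}\to0$ in $L^{p+1}$.

\begin{lem}[Decoupling]\label{lem:decouple}
Let $U_n^j:=U^j[a_n^j,\lam_n^j]$, $1\leq j\leq J$, with $U^j\in\dot H^1$ and orthogonal parameters, and let $U_n:=\sum_jU_n^j+g_n$. If $g_n\to0$ in $L^{p+1}$, then $|U_n|^{p+1}-\sum_j|U_n^j|^{p+1}\to0$ in $L^1$. If $g_n\to0$ in $\dot H^1$, then also $|\nabla U_n|^2-\sum_j|\nabla U_n^j|^2\to0$ in $L^1$.
\end{lem}

\begin{proof}
By H\"older's inequality and density, we may assume that $g_n=0$ and $U^j\in C_c^\infty$. The two differences are then bounded by a constant times the sum over $j\neq k$ of $|U_n^j|^p|U_n^k|+|\nabla U_n^j||\nabla U_n^k|$. Fix $j\neq k$, and pass to a subsequence along which $\lam_n^j/\lam_n^k$ has a limit in $[0,\infty]$. If the limit is finite and positive, the two supports are eventually disjoint. Otherwise the $L^{p+1}$ and $\dot H^1$ norms of the wider function, taken over the support of the narrower one, tend to zero, and H\"older's inequality applies.
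\end{proof}

\section{Analysis of the Remainder Term}

Here is the estimate on which everything rests.

\begin{prop}\label{prop:key}
If $0<4R^2<t<T_+$, then for every $\phi\in H^1(\R^d)$,
\[
\Big|\int v(t)\,\phi\ud x\Big|\lesssim\sqrt{D(t-R^2)}\,\Big(\|\nabla\phi\|_{L^2}+R^{-1}\|\phi\|_{L^2}\Big).
\]
\end{prop}

\begin{proof}
Define the regularity scale
\[
r(x):=\sup\big\{\sigma\in(0,R]:\ |u|\leq\sigma^{-\frac{d-2}2}\text{ on }Q_\sigma(t,x)\big\}.
\]
Since $u$ is bounded on $[t-R^2,t]\times\R^d$, we have $\inf r>0$. Since $Q_{\sigma-|x-x'|}(t,x')\subset Q_\sigma(t,x)$ when $|x-x'|<\sigma$, the function $r$ is $1$-Lipschitz. By definition,
\begin{equation}\label{potential}
|u(s,x)|^{p-1}\leq r(x)^{-2}\qquad\text{whenever }0\leq t-s<r(x)^2.
\end{equation}
By Cauchy--Schwarz, it suffices to prove the two inequalities
\begin{align}
\int r^2v(t)^2\ud x&\leq2(p+5)\,D(t-R^2),\label{weighted}\\
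\int r^{-2}\phi^2\ud x&\lesssim\|\nabla\phi\|_{L^2}^2+R^{-2}\|\phi\|_{L^2}^2.\label{hardy}
\end{align}

\emph{Proof of \eqref{weighted}.} On $[t-R^2,t]\times\R^d$ consider the bounded Lipschitz function
\[
\eta(s,x):=\Big(r(x)-\frac{t-s}{r(x)}\Big)_+.
\]
It vanishes at $s=t-R^2$ and equals $r$ at $s=t$. Where $\eta>0$ we have $t-s<r^2$ and $\eta\leq r$. So by \eqref{potential}, almost everywhere on this set,
\[
\eta\,\partial_s\eta=\frac\eta r\leq1,\qquad |\nabla\eta|=\Big(1+\frac{t-s}{r^2}\Big)|\nabla r|\leq2,\qquad \eta^2|u|^{p-1}\leq1.
\]
Multiply \eqref{veq} by $\eta^2v$ and use $\nabla v\cdot\nabla(\eta^2v)=|\nabla(\eta v)|^2-|\nabla\eta|^2v^2$. This gives
\[
\frac12\frac{\mathrm d}{\mathrm ds}\int\eta^2v^2\ud x\leq\int\big(\eta\,\partial_s\eta+|\nabla\eta|^2+p\,\eta^2|u|^{p-1}\big)v^2\ud x\leq(p+5)\int v^2\ud x.
\]
Integrating over $[t-R^2,t]$ proves \eqref{weighted}.

\emph{Proof of \eqref{hardy}.} Let $0<\sigma\leq R$. Lemma~\ref{lem:eps} applies at every $x$ with $r(x)<\sigma$. Integrating its conclusion over these $x$ and using Fubini's theorem, we find
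\[
\veps\,|\{r<\sigma\}|\leq(32\pi)^{d/2}M\sigma^d.
\]
Hence $q:=r^{-1}\mathbf 1_{\{r<R\}}$ satisfies $|\{q>1/\sigma\}|\lesssim\sigma^d$ for all $\sigma>0$. In other words, its symmetric decreasing rearrangement satisfies $q^\sharp(x)\lesssim1/|x|$. The inequalities of Hardy--Littlewood, Hardy, and P\'olya--Szeg\H{o} (see \cite[Theorem~3.4 and Lemma~7.17]{LL01} for the first and third) now give, in turn,
\[
\int q^2\phi^2\ud x\leq\int(q^\sharp)^2(\phi^\sharp)^2\ud x\lesssim\int\frac{(\phi^\sharp)^2}{|x|^2}\ud x\lesssim\|\nabla\phi^\sharp\|_{L^2}^2\leq\|\nabla\phi\|_{L^2}^2.
\]
Since $r^{-2}\leq q^2+R^{-2}$, this proves \eqref{hardy}.
\end{proof}

We now obtain the decomposition, except for the position of the centers.

\begin{prop}\label{prop:strong}
Let $u^*$ be as in Lemma~\ref{lem:split}. Every sequence $t_n\to T_+$ has a subsequence along which \eqref{decomp} and \eqref{orth} hold, with bubbles $W^j$ and with $\lam_n^j=o(\ell(t_n))$.
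\end{prop}

\begin{proof}
Write $u_n,b_n,w_n,\ell_n$ for the values of $u,b,w,\ell$ at $t_n$. Take $R=\ell_n/3$ in Proposition~\ref{prop:key}. Then $4R^2<t_n$ for large $n$, and $t_n-R^2\to T_+$. By \eqref{NLH} we obtain
\begin{equation}\label{PS}
\int\big(\nabla u_n\cdot\nabla\phi_n-f(u_n)\phi_n\big)\ud x\to0
\quad\text{if}\quad\sup_n\big(\|\nabla\phi_n\|_{L^2}+\ell_n^{-1}\|\phi_n\|_{L^2}\big)<\infty.
\end{equation}
Apply Proposition~\ref{prop:gerard} to $(w_n)$.

\emph{Step 1: the profiles are bubbles.} Fix a profile $W$ with parameters $(a_n,\lam_n)$, and write $\ti g:=\lam_n^{\frac{d-2}2}g(a_n+\lam_n\,\cdot)$ for any function $g$. Since $\ti w_n\rightharpoonup W\neq0$, the norms $\|\ti w_n\|_{L^2}=\lam_n^{-1}\|w_n\|_{L^2}$ are bounded below for large $n$. Lemma~\ref{lem:split} then gives $\lam_n=o(\ell_n)$.

Next, $\ti b_n\rightharpoonup0$, because $b_n\to u^*$ and either $u^*=0$ or $\lam_n\to0$. Thus $\ti u_n\to W$ weakly in $\dot H^1$, and strongly in $L^p_{\loc}$ by Rellich's theorem. For $\phi\in C_c^\infty$, the functions $\phi_n=\phi[a_n,\lam_n]$ are admissible in \eqref{PS}. Changing variables and passing to the limit gives
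\[
\int\big(\nabla W\cdot\nabla\phi-f(W)\phi\big)\ud x=0.
\]
So $W$ is a bubble. By \eqref{bubble} and \eqref{pyth}, the number $J:=J_*$ of profiles is finite. By \eqref{small}, $g_n:=g_n^J\to0$ in $L^{p+1}$.

\emph{Step 2: the remainder vanishes in $\dot H^1$.} By Lemma~\ref{lem:split}, $\phi_n=w_n$ is admissible in \eqref{PS}. We claim that $u_n$ may be replaced there by $w_n$. Since $|f(u_n)-f(w_n)|\lesssim|b_n|^p+|b_n||w_n|^{p-1}$, the error is at most a constant times
\[
\Big|\int\nabla b_n\cdot\nabla w_n\ud x\Big|+\int\big(|b_n|^p|w_n|+|b_n||w_n|^p\big)\ud x.
\]
If $T_+=\infty$, this tends to zero because $b_n\to0$ in $\dot H^1$. If $T_+<\infty$, then $b_n=u^*$ is fixed and $w_n\to0$ in $L^2$. The bounded sequences $\nabla w_n$, $|w_n|$ and $|w_n|^p$ therefore tend weakly to zero in $L^2$, $L^{p+1}$ and $L^{(p+1)/p}$ respectively, and again the error tends to zero. Hence
\[
\|\nabla w_n\|_{L^2}^2=\|w_n\|_{L^{p+1}}^{p+1}+o(1).
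\]
Expanding the left side by \eqref{pyth} and the right side by Lemma~\ref{lem:decouple}, we get
\[
\sum_{j=1}^J\|\nabla W^j\|_{L^2}^2+\|\nabla g_n\|_{L^2}^2=\sum_{j=1}^J\|W^j\|_{L^{p+1}}^{p+1}+o(1).
\]
The two sums are equal by \eqref{bubble}. So $g_n\to0$ in $\dot H^1$. As $b_n\to u^*$ in $\dot H^1$, this is \eqref{decomp}.
\end{proof}

\section{Proofs of the Main Results}

Along a subsequence given by Proposition~\ref{prop:strong}, write $W_n^j:=W^j[a_n^j,\lam_n^j]$ and $\ell_n:=\ell(t_n)$. If $u^*\neq0$, then $\lam_n^j\to0$ for all $j$, so $u^*=u^*[0,1]$ can be counted as one more orthogonal profile. In all cases Lemma~\ref{lem:decouple} gives
\begin{equation}\label{density}
\bfe(u(t_n))=\bfe(u^*)+\sum_j\bfe(W_n^j)+o_{L^1}(1),\qquad
\bfn(u(t_n))=\bfn(u^*)+\sum_j\bfn(W_n^j)+o_{L^1}(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
It remains to locate the centers. Put $m_t(\phi):=E_\phi(u(t))-E_\phi(u^*)$. Let $\phi_n:\R^d\to[0,1]$ be Lipschitz with $\ell_n\|\nabla\phi_n\|_{L^\infty}$ bounded. Since $\lam_n^j=o(\ell_n)$, we have $\phi_n(a_n^j+\lam_n^jz)-\phi_n(a_n^j)\to0$ for each $z$. So \eqref{density} and dominated convergence give
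\begin{equation}\label{atoms}
m_{t_n}(\phi_n)=\sum_{j=1}^JE(W^j)\,\phi_n(a_n^j)+o(1).
\end{equation}
The weights $E(W^j)$ are positive by \eqref{bubble}.

\emph{Step 1: the centers do not escape.} Let $L_n\to\infty$ with $L_n\geq\sqrt{t_n}$, and take $\phi_n:=\min\{1,|x|/L_n\}$. For fixed $s\in(0,T_+)$, dominated convergence gives $m_s(\phi_n)\to0$. Hence, by \eqref{lei},
\[
\limsup_{n\to\infty}|m_{t_n}(\phi_n)|\leq D(s)+\sqrt{MD(s)}.
\]
Letting $s\to T_+$ and using \eqref{atoms}, we find $|a_n^j|=o(L_n)$ for each $j$.

If $T_+=\infty$, the choice $L_n=\sqrt{t_n}$ finishes the proof. From now on let $T_+<\infty$. Then each sequence $(a_n^j)_n$ is bounded, since otherwise we could take $L_n=|a_n^j|$ along a subsequence. Pass to a subsequence such that $a_n^j\to x_j$ for all $j$.

\emph{Step 2: the set $\calS$.} By \eqref{lei}, for each Lipschitz $\phi:\R^d\to[0,1]$ the limit $m(\phi):=\lim_{t\to T_+}m_t(\phi)$ exists, and
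\begin{equation}\label{rate}
|m_t(\phi)-m(\phi)|\leq D(t)+\ell(t)\|\nabla\phi\|_{L^\infty}\sqrt{MD(t)}.
\end{equation}
Taking $\phi_n=\phi$ in \eqref{atoms} identifies $m$ with a measure:
\begin{equation}\label{measure}
m=\sum_{j=1}^JE(W^j)\,\delta_{x_j}.
\end{equation}
The definition of $m$ involves no sequence of times. Therefore its support $\calS:=\{x_1,\dots,x_J\}$ is the same for all sequences, which gives (i). If $\calS$ were empty, we would have $J=0$ for every sequence. Then $u(t)\to u^*$ in $\dot H^1$, contrary to \eqref{cont}.

\emph{Step 3: the rate.} Take $\phi_n:=\min\{1,\dist(x,\calS)/\ell_n\}$. Then $m(\phi_n)=0$, so $m_{t_n}(\phi_n)\to0$ by \eqref{rate}. Now \eqref{atoms} gives $\dist(a_n^j,\calS)=o(\ell_n)$. For large $n$ this distance equals $|a_n^j-x_j|$, which proves \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both parts it is enough to obtain the conclusion along a subsequence of an arbitrary sequence. So we may assume that the decomposition of Theorem~\ref{thm:main1} holds. Given balls $B(y_n,\rho_n)$, put
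\[
c_n^j:=\frac{a_n^j-y_n}{\rho_n},\qquad \kappa_n^j:=\frac{\lam_n^j}{\rho_n}.
\]
For $0\leq\alpha<\beta$, a change of variables gives
\begin{equation}\label{frame}
N\big(W_n^j;B(y_n,\beta\rho_n)\setminus B(y_n,\alpha\rho_n)\big)=N\big(W^j;\{z:\alpha\leq|c_n^j+\kappa_n^jz|<\beta\}\big).
\end{equation}

\emph{Part (b).} Pass to a subsequence such that, for each $j$, either $|c_n^j|+\kappa_n^j\to\infty$ or $(c_n^j,\kappa_n^j)$ has a finite limit $(c,\kappa)$.

In the first case, the ball $\{z:|c_n^j+\kappa_n^jz|<1\}$ shrinks or leaves every compact set, along a further subsequence of any subsequence. So $N(W_n^j;B(y_n,\rho_n))\to0$.

In the second case, $(c,\kappa)=(0,0)$. Otherwise $c+\kappa z\neq0$ for almost every $z$, and the quantity \eqref{frame} with $(\alpha,\beta)=(\alpha_n,\beta_n)$ would tend to $N(W^j;\R^d)>0$. By \eqref{density}, this contradicts \eqref{neck}.

Let $\calJ$ be the set of indices in the second case. Since $u^*=0$ or $\rho_n\to0$, we have $N(u^*;B(y_n,\rho_n))\to0$. Therefore
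\begin{equation}\label{inner}
N\Big(u(t_n)-\sum_{j\in\calJ}W_n^j;B(y_n,\rho_n)\Big)\to0.
\end{equation}
In Definition~\ref{def:delta} take the bubbles $W_n^j$, $j\in\calJ$, and the radii
\[
\xi:=\Big(\alpha_n+\sum_{j\in\calJ}(|c_n^j|+\kappa_n^j)^{1/2}\Big)\rho_n,\qquad \nu:=\beta_n\rho_n,\qquad \nu_j:=\xi/2.
\]
Then $\alpha_n\rho_n\leq\xi=o(\rho_n)$, and Lemma~\ref{lem:center} gives $|a(W_n^j)-y_n|+\lam(W_n^j)=o(\xi)$ for $j\in\calJ$. So these radii are admissible for large $n$. The first line of $\bfd$ tends to zero by \eqref{inner} and \eqref{neck}. The second line tends to zero by \eqref{orth}, Lemma~\ref{lem:center} and the estimate just stated.

For the third line, fix $n$. If $k\in I_j$, then $a(W_n^k)$ lies in the open ball $B(a(W_n^j),\nu_j)$. So the denominators in that line belong to a finite set of positive numbers which does not depend on the $\xi_j$. Choosing the $\xi_j$ small enough makes the third line less than $1/n$. This proves (b).

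\emph{Part (a).} Take $y_n=y$ and $\rho_n=\ell_n$. By \eqref{local}, $\kappa_n^j\to0$ for each $j$. Moreover $c_n^j\to0$ if $T_+=\infty$ or $x_j=y$, and $|c_n^j|\to\infty$ otherwise. Hence, for each fixed $k>1$, the quantity \eqref{frame} with $(\alpha,\beta)=(1/k,k)$ tends to zero by dominated convergence. Also $N(u^*;B(y,k\ell_n))\to0$. By \eqref{density},
\[
N\big(u(t_n);B(y,k\ell_n)\setminus B(y,\ell_n/k)\big)\to0.
\]
This remains true with $k=k_n$ if $k_n\to\infty$ slowly enough, and part (b) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:src}]
We have $u\geq0$. By Step~1 of the proof of Proposition~\ref{prop:strong}, each $W^j$ is a weak limit of rescalings of $u(t_n)$, so $W^j\geq0$. By elliptic regularity and the strong maximum principle, $W^j$ is a positive classical solution. The theorem of Caffarelli, Gidas and Spruck \cite{CGS89} states that every such solution has the form $\ti W[b,\mu]$. Then $W_n^j=\ti W[a_n^j+\lam_n^jb,\lam_n^j\mu]$, and the new parameters still satisfy \eqref{orth} and \eqref{local}.

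If $T_+=\infty$, then \eqref{density} gives $JE(\ti W)=\lim_{t\to\infty}E(u(t))$, where the limit exists by monotonicity. If $T_+<\infty$, then \eqref{measure} shows that the number of bubbles at $x\in\calS$ is $m(\{x\})/E(\ti W)$. Neither expression depends on the sequence.
\end{proof}

\end{document}
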